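# Finite differences and global well-posedness for the defocusing mass-critical NLS in dimensions n ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dodson's 2009 theorem on global well-posedness below the energy space for the defocusing mass-critical Schrödinger equation in dimensions $n\ge3$. The idea is to compare the solution with its own translates. No Littlewood–Paley decomposition, bilinear estimate or fractional chain rule is needed. Combined with the standard reduction to almost periodic solutions, the same idea gives a short proof of time-uniform Sobolev bounds.

## 1. Introduction

Let $n\ge 3$ and consider
$$
iu_t+\Delta u=F(u):=|u|^{4/n}u,\qquad u(0)=u_0\in H^s(\mathbb R^n),\quad 0<s<1. \tag{1}
$$

### Previous results

Local well-posedness is due to Cazenave and Weissler [CW]. De Silva, Pavlović, Staffilani and Tzirakis [DPST] proved global well-posedness for a range of $s<1$. Dodson [D1, Theorems 1.3 and 1.4] improved the range to $s>s_n$, where
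$$
s_3=\tfrac25,\qquad s_n=\tfrac{n-2}{n}\quad(n\ge4).
$$
For $T\ge1$ he bounds $\sup_{[0,T]}\|u(t)\|_{H^s}$ by $C(\|u_0\|_{H^s})$ times a power of $T$. The stated exponents are
$$
\frac{1-s}{5s-2}+\quad(n=3),\qquad \frac{(n-2)(1-s)^2}{2(ns-n+2)}\quad(n\ge4). \tag{2}
$$
This is the theorem we reprove.

Dodson later proved global spacetime bounds for all $L^2$ data [D2], which imply it. Recently Wang [W] gave a direct proof of the $L^2$ theorem for $n=2$, using that the nonlinearity is then a polynomial. Ma, Miao, Song and Zheng [MMSZ] improved the $I$-method for non-polynomial powers above the mass-critical one.

The statements in [D1] contain two slips.

- Theorem 1.4 there prints the range $s>\frac{n-2}{n}$ for $n=3$. The abstract and the proof have $s>\frac25$.
- In §7 there, the number of time intervals is $(\lambda^2T)^{(n-2)/n}$ with $\lambda\sim N^{(1-s)/s}$. The factor $(1-s)/s$ is then inserted in the exponent of $T$ as well as that of $N$. So for $n\ge4$ the argument gives $s(1-s)$ in place of $(1-s)^2$ in (2), with an arbitrarily small loss.

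We prove both what the argument of [D1] gives and the statements as printed.

### Results

**Theorem 1.** *Let $s_n<s<1$. Then (1) is globally well-posed in $H^s$, and*
$$
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s})(1+T)^{\beta},\qquad
\beta=\begin{cases}\dfrac{s(1-s)}{5s-2},&n=3,\\[3mm] \dfrac{(n-2)s(1-s)}{2(ns-n+2)},&n\ge4.\end{cases}
$$

This is the corrected theorem of [D1], with no loss in the exponent and a better exponent for $n=3$. Its proof uses only Strichartz estimates, the local theory and textbook inequalities.

**Theorem 2.** *Every solution with $\|u_0\|_2\le M$ is global and satisfies $\|u\|_{L^{2+4/n}(\mathbb R\times\mathbb R^n)}\le C(M)$. For every $0<s<1$, (1) is globally well-posed in $H^s$ and*
$$
\sup_{t\in\mathbb R}\|u(t)\|_{H^s}\le C(M)\|u_0\|_{H^s}.
$$

This is the theorem of [D2]. It contains both theorems of [D1] exactly as printed, including (2). Like [D2], its proof starts from the concentration-compactness reduction of [TVZ2, KV]. That reduction predates [D1] and holds equally for the focusing equation, where large solutions can blow up. The task of [D2] is to exclude the solution it produces, and we do this in full.

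### What is new

The contribution is the proofs. Sections 3 and 4 are independent of each other and rest on the three lemmas of Section 2.

- **Compared with [D1].** One Taylor expansion replaces the frequency case analysis of §§3–6 there and also controls the Morawetz error. All dimensions are treated together. There is no rescaling and no bootstrap in time: the spacetime integral $K$ directly satisfies $K\lesssim 1+T^{(n-2)/n}K^\gamma$ with $\gamma<1$.
- **Compared with [D2].** One estimate for finite differences (Lemma 4) replaces both the long-time Strichartz estimate and the additional-regularity argument. It needs no induction on frequency.

Several ideas are borrowed. Almost conservation of a smoothed energy comes from [CKSTT1]. The interaction Morawetz inequality comes from [CKSTT2, TVZ1], and its use on a smoothed solution from [CGT]. Estimating a mollifier commutator by differences goes back to Constantin, E and Titi [CET], and the identities (7) below appear for the heat kernel in [MMSZ]. The two cases in Section 4 are Dodson's [D2].

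## 2. Three lemmas

Put
$$
p=\tfrac4n,\quad q=p+2,\quad \alpha=\min(1,p),\quad 2^*=\tfrac{2n}{n-2},\quad 2_*=\tfrac{2n}{n+2}.
$$
Let $X=L^2_tL^{2^*}_x$, $X'=L^2_tL^{2_*}_x$ and $S=L^\infty_tL^2_x\cap X$. Write $\tau_hf=f(\cdot+h)$ and $\delta_hf=\tau_hf-f$. Implicit constants may depend on $n$ and on an upper bound for the mass.

Hölder's inequality gives
$$
\||f|^pg\|_{2_*}\le\|f\|_2^p\|g\|_{2^*},\qquad \int|f|^p|g|^2\le\|f\|_2^p\|g\|_{2^*}^2. \tag{3}
$$
Thus $\|f\|_{L^q_{t,x}}\le\|f\|_S$. By (3) and Sobolev's inequality, the energy $E(f)=\frac12\|\nabla f\|_2^2+\frac1q\|f\|_q^q$ is comparable to $\|\nabla f\|_2^2$. We also have
$$
|F(z)-F(z')|\lesssim(|z|^p+|z'|^p)|z-z'|. \tag{4}
$$

We use two standard results.

**Strichartz estimates [KT].** For an interval $J$, any $t_*\in J$, and $Y=X'$ or $Y=L^{q'}_{t,x}$,
$$
\|w\|_{S(J)}\lesssim\|w(t_*)\|_2+\|(i\partial_t+\Delta)w\|_{Y(J)}.
$$

**Local theory [CW; KV, §3].** Each $u_0\in L^2$ has a unique maximal solution in $C_tL^2_x\cap L^q_{t,\mathrm{loc}}L^q_x$. It conserves mass and depends continuously on $u_0$ in these norms on compact time intervals. It is global unless its $L^q_{t,x}$ norm diverges in finite time. Solutions with $H^1$ data stay in $H^1$ and conserve $E$.

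**Lemma 1 (translates).** *Let $u$ be a solution on $J$ with $K:=1+\|u\|^q_{L^q(J\times\mathbb R^n)}<\infty$. Then $u\in S(J)$, and for all $h\in\mathbb R^n$ and $t_*\in J$,*
$$
\|\delta_hu\|_{X(J)}^2\lesssim K\|\delta_hu\|_{L^\infty(J;L^2)}^2,\qquad
\|\delta_hu\|_{L^\infty(J;L^2)}\le e^{CK}\|\delta_hu(t_*)\|_2 .
$$

*Proof.* Since $F(u)\in L^{q'}_{t,x}$, we have $u\in S(J)$. Split $J$ into $O(K)$ intervals $I$ on which $\|u\|_{L^q_{t,x}}$ is at most a small constant $\eta$. The translate $\tau_hu$ is also a solution, so Strichartz and (4) give
$$
\|\delta_hu\|_{S(I)}\lesssim\inf_{t\in I}\|\delta_hu(t)\|_2+\eta^p\|\delta_hu\|_{S(I)}.
$$
Absorb the last term. Summing squares gives the first bound, and iterating gives the second. ∎

For $0<s<1$ we have $\|f\|_{\dot H^s}^2=c\int\|\delta_hf\|_2^2|h|^{-n-2s}dh$. Hence, if $0\in J$,
$$
\|u\|_{L^\infty(J;H^s)}\lesssim e^{CK}\|u_0\|_{H^s}. \tag{5}
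$$
The same bound controls the part of the integral where $|h|$ is small, uniformly in time. So continuity in time and continuous dependence pass from $L^2$ to $H^s$. To prove global well-posedness in $H^s$ it therefore suffices to bound $K$ on bounded time intervals.

Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and let $\phi_r=r^{-n}\phi(\cdot/r)$. The mollified solution $v=v_r=\phi_r*u$ satisfies
$$
iv_t+\Delta v=F(v)+G,\qquad G=\phi_r*F(u)-F(v).
$$
It is locally absolutely continuous in time with values in every $H^k$, which justifies the differentiations below.

At a fixed time put
$$
\Omega_r(u)=\sup_{|h|\le r}\|\delta_hu\|_2,\qquad 
D_r(u)^2=\frac1{|B(0,r)|}\int_{|h|\le r}\|\delta_hu\|_{2^*}^2\,dh .
$$
Note that $\Omega_r\lesssim1$. Since $\phi_r$ has integral one and its derivatives have integral zero,
$$
\|u-v\|_2+r\|\nabla v\|_2\lesssim\Omega_r,\qquad
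\|u-v\|_{2^*}+r\|\nabla v\|_{2^*}+r^2\|\nabla^2v\|_{2^*}\lesssim D_r. \tag{6}
$$

**Lemma 2 (commutator).** *At each time for which $u\in L^2\cap L^{2^*}$,*
$$
\big\||G|+r|\nabla G|\big\|_{2_*}\lesssim\Omega_r^\alpha D_r,\qquad
\int(|v|+r|\nabla v|)(|G|+r|\nabla G|)\,dx\lesssim D_r^2 .
$$

*Proof.* Let $R(z,d)=F(z+d)-F(z)-F'(z)d$, where $F'$ is the real derivative. Then
$$
|R(z,d)|\lesssim(|z|+|d|)^{p-1}|d|^2 .
$$
For $|d|\le|z|/2$ this is Taylor's theorem. Otherwise each term of $R$ is $O(|d|^{p+1})$.

Put $d_y(x)=u(x-y)-v(x)$. Then $\int\phi_r(y)d_y\,dy=0$ and $\int\nabla\phi_r(y)d_y\,dy=\nabla v$. Since $\phi$ is real, it follows that
$$
G=\int\phi_r(y)R(v,d_y)\,dy,\qquad \nabla G=\int\nabla\phi_r(y)R(v,d_y)\,dy. \tag{7}
$$
So $|G|+r|\nabla G|$ is at most a constant times the average of $|R(v,d_y)|$ over $|y|\le r$.

By (6), $\|d_y\|_2\lesssim\Omega_r$ for $|y|\le r$, and the average of $\|d_y\|_{2^*}^2$ is $O(D_r^2)$. The bound $|R|\lesssim(|z|+|d|)^{p-\alpha}|d|^{1+\alpha}$ and Hölder's inequality give
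$$
\|R(v,d_y)\|_{2_*}\lesssim\Omega_r^\alpha\|d_y\|_{2^*}.
$$
This proves the first estimate. Together with (6), it also handles the term $r|\nabla v|$ in the second. For the term $|v|$, use $|z||R|\lesssim(|z|+|d|)^p|d|^2$ and (3). ∎

Let $W_v=|v|^2$ if $n=3$, and $W_v=|x|^{-3}*|v|^2$ if $n\ge4$. Define
$$
m(v)=\int W_v|v|^2dx,\qquad
\mathcal A(v)=\iint\frac{x-y}{|x-y|}\cdot\operatorname{Im}(\bar v\nabla v)(x)\,|v(y)|^2\,dx\,dy .
$$
Clearly $|\mathcal A(v)|\le\|v\|_2^3\|\nabla v\|_2$. Since the kernel is odd, $\mathcal A(e^{ix\cdot\zeta}v)=\mathcal A(v)$ for all $\zeta\in\mathbb R^n$.

**Lemma 3 (Morawetz).** *For $v=\phi_r*u$ and almost every $t$,*
$$
\frac{d}{dt}\mathcal A(v)\ge c\,m(v)-Cr^{-1}D_r(u)^2 .
$$

*Proof.* Let $\rho=|v|^2$, $j=\operatorname{Im}(\bar v\nabla v)$ and $\Sigma_{kl}=\operatorname{Re}(\partial_k\bar v\,\partial_lv)$. With repeated indices summed, the equation gives
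$$
\partial_t\rho=-2\operatorname{div}j+2\operatorname{Im}(\bar vG),
$$
$$
\partial_tj_k=\tfrac12\partial_k\Delta\rho-2\partial_l\Sigma_{kl}-\tfrac pq\partial_k|v|^q+\operatorname{Re}(\bar G\partial_kv-\bar v\partial_kG).
$$
We have $\|\rho\|_1\lesssim1$ and $\|j\|_1\lesssim r^{-1}$. By Lemma 2, the terms containing $G$ contribute $O(r^{-1}D_r^2)$ to $\frac d{dt}\mathcal A$.

Let $a(x)=|x|$, with its derivatives evaluated at $x-y$. After integration by parts and symmetrization, the remaining terms equal
$$
\begin{aligned}
&\tfrac12\iint(-\Delta^2a)\,\rho(x)\rho(y)+\tfrac pq\iint\Delta a\,|v(x)|^q\rho(y)\\
&\qquad+\iint \partial_k\partial_la\,\big[\Sigma_{kl}(x)\rho(y)+\Sigma_{kl}(y)\rho(x)-2j_k(x)j_l(y)\big].
\end{aligned}
$$
The distribution $-\Delta^2a$ is $8\pi$ times the Dirac mass for $n=3$, and $(n-1)(n-3)|x|^{-3}$ for $n\ge4$. So the first term is $c\,m(v)$. The second is nonnegative. So is the third, because $\nabla^2a\ge0$ and $|\nu\cdot j|\le|v||\nu\cdot\nabla v|$ for each of its eigenvectors $\nu$. ∎

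## 3. Proof of Theorem 1

By time reversal we consider only $t\ge0$. Fix $[0,T]$ inside the lifespan and put
$$
K=1+\int_0^T\!\!\int|u|^q\,dx\,dt<\infty,\qquad \omega(r)=\sup_{0\le t\le T}\Omega_r(u(t)).
$$
Constants may now depend on $s$ and $\|u_0\|_{H^s}$, but not on $T$ or $K$.

We have $\Omega_r(u_0)\lesssim r^s$, so Lemma 1 gives $\omega(r)\lesssim e^{CK}r^s$. The function $\omega$ is nondecreasing and subadditive, and tends to zero at zero. Hence it is continuous.

**Step 1: energy.** The Gagliardo–Nirenberg inequality gives $\|F(v)\|_{2^*}\lesssim\|v\|_2^p\|\nabla^2v\|_{2^*}$. Since $v_t=-i(-\Delta v+F(v)+G)$, (6) and Lemma 2 yield
$$
\Big|\frac d{dt}E(v)\Big|\le\|-\Delta v+F(v)\|_{2^*}\|G\|_{2_*}\lesssim r^{-2}\omega(r)^\alpha D_r^2 .
$$
By Lemma 1,
$$
\int_0^TD_r^2\,dt\lesssim K\omega(r)^2. \tag{8}
$$
Therefore, for all $r>0$ and $t\in[0,T]$,
$$
r^2\|\nabla v_r(t)\|_2^2\lesssim r^2\|\nabla v_r(0)\|_2^2+K\omega(r)^{2+\alpha}. \tag{9}
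$$

**Step 2: no growth at small scales.** Since $\hat\phi$ is continuous and nonzero at the origin,
$$
\min(1,r^2|\xi|^2)\lesssim\int_0^r\sigma^2|\xi|^2|\hat\phi(\sigma\xi)|^2\,\frac{d\sigma}\sigma .
$$
By Plancherel, $\Omega_r(u)^2\lesssim\int_0^r\sigma^2\|\nabla v_\sigma\|_2^2\,d\sigma/\sigma$. Inserting (9) and using (6) at time zero gives
$$
\omega(r)^2\lesssim r^{2s}+K\int_0^r\omega(\sigma)^{2+\alpha}\,\frac{d\sigma}\sigma .
$$
The bounded, continuous, nondecreasing function $H(r)=\sup_{0<\sigma\le r}\sigma^{-s}\omega(\sigma)$ therefore satisfies
$$
H(r)^2\le C_0+C_0Kr^{\alpha s}H(r)^{2+\alpha}.
$$
In particular $H(0+)^2\le C_0$.

Define $r_0\le1$ by $Kr_0^{\alpha s}=c_0$, where $c_0\le1$ is a constant with $c_0(2C_0)^{1+\alpha/2}<1$. Then $H^2$ cannot take the value $2C_0$ on $(0,r_0]$. By continuity,
$$
\omega(r)\lesssim r^s\qquad(0<r\le r_0). \tag{10}
$$
Put $\Lambda=r_0^{s-1}\sim K^{(1-s)/(\alpha s)}$.

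**Step 3: the bound on $K$.** Take $v=v_{r_0}$. By (6) and (10), $\|\nabla v(t)\|_2\lesssim\Lambda$. Lemma 3, (8) and $Kr_0^s\le1$ give
$$
\int_0^Tm(v)\,dt\lesssim\Lambda+Kr_0^{2s-1}\lesssim\Lambda. \tag{11}
$$

Let $\mathcal M$ be the Hardy–Littlewood maximal function of $|\nabla v|$. We claim that
$$
|v|^{n-1}\lesssim\mathcal M^{n-3}W_v .
$$
For $n=3$ this is the definition of $W_v$. For $n\ge4$ we use Hedberg's argument [H]. Comparing $v(x)$ with its average over $B(x,\ell)$ gives
$$
|v(x)|\lesssim\ell\,\mathcal M(x)+\ell^{-(n-3)/2}W_v(x)^{1/2},
$$
and optimizing in $\ell$ proves the claim.

Multiply the claim by $|v|^3$ and raise it to the power $2/n$:
$$
|v|^q\lesssim(|v|^2)^{1/n}(\mathcal M^2)^{(n-3)/n}(W_v|v|^2)^{2/n}.
$$
Hölder's inequality on $[0,T]\times\mathbb R^n$, the maximal theorem and (11) now give
$$
\int_0^T\!\!\int|v|^q\lesssim T^{1/n}(T\Lambda^2)^{(n-3)/n}\Lambda^{2/n}=(T\Lambda^2)^{(n-2)/n}.
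$$
By (3), (6), (8) and (10), we also have $\int_0^T\!\int|u-v|^q\lesssim K\omega(r_0)^q\lesssim1$. Hence
$$
K\lesssim1+T^{(n-2)/n}K^\gamma,\qquad \gamma=\frac{2(n-2)(1-s)}{n\alpha s}.
$$
The condition $\gamma<1$ is exactly $s>s_n$. So
$$
K\lesssim(1+T)^{\frac{n-2}{n(1-\gamma)}}, \tag{12}
$$
and global well-posedness follows.

**Step 4: growth.** By Plancherel,
$$
\|u(t)\|_{\dot H^s}^2=c\int_0^\infty r^{2-2s}\|\nabla v_r(t)\|_2^2\,\frac{dr}r .
$$
By (9) and (10), the range $r\le r_0$ contributes $O(\|u_0\|_{\dot H^s}^2+Kr_0^{\alpha s})=O(1)$.

For $r\ge r_0$, (6), subadditivity and mass conservation give $r\|\nabla v_r\|_2\lesssim\omega(r)\lesssim\min(1,\Lambda r)$. This range contributes $O(\Lambda^{2s})$.

Thus $\|u(t)\|_{H^s}\lesssim\Lambda^s\sim K^{(1-s)/\alpha}$. By (12) this is $O((1+T)^\beta)$ with
$$
\beta=\frac{(n-2)s(1-s)}{n\alpha s-2(n-2)(1-s)},
$$
which is the stated exponent. ∎

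## 4. Proof of Theorem 2

By (5) and the local theory, only the a priori bound $\|u\|_{L^q_{t,x}}\le C(M)$ needs proof. We use two more published results.

**Reduction ([TVZ2, Theorem 1.13]; [KV, §§5.3–5.4]).** If this bound fails for some $M$, there are a nonzero solution $u$ on $[0,\infty)$, functions $0<N(t)\le1$ and $\xi(t),x(t)\in\mathbb R^n$, and a constant $c_*>0$ with the following properties.

- The functions $y\mapsto N(t)^{-n/2}e^{-iy\cdot\xi(t)/N(t)}u\big(t,x(t)+y/N(t)\big)$, $t\ge0$, form a precompact subset of $L^2$.
- On each interval $[t',t'+c_*N(t')^{-2}]$, the $L^q_{t,x}$ norm of $u$ is $O(1)$, and
$$
N(t)\sim N(t'),\quad |\xi(t)-\xi(t')|\lesssim N(t'),\quad |x(t)-x(t')-2(t-t')\xi(t')|\lesssim N(t')^{-1}.
$$

In this section constants may depend on this $u$.

**Local smoothing [KPV].** For any ball $B$ of radius $\ell$,
$$
\|e^{it\Delta}f\|_{L^2(\mathbb R\times B)}\lesssim\ell^{1/2}\||\nabla|^{-1/2}f\|_2 .
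$$
Since $q'<2$, the dual Strichartz estimate and the Christ–Kiselev lemma [CK] extend this to Duhamel integrals. Thus, for any bounded Fourier multiplier $\mu$,
$$
\|\mu(-i\nabla)f\|_{L^2(J\times B)}\lesssim\ell^{1/2}\sup_{\xi\ne0}\frac{|\mu(\xi)|}{|\xi|^{1/2}}
\Big(\|f\|_{L^\infty(J;L^2)}+\|(i\partial_t+\Delta)f\|_{L^{q'}(J\times\mathbb R^n)}\Big). \tag{13}
$$

### Setup

Suppose the bound fails, and take $u$ from the reduction. Starting from $t_0=0$, define
$$
N_k=N(t_k),\quad \xi_k=\xi(t_k),\quad t_{k+1}=t_k+c_*N_k^{-2},\quad J_k=[t_k,t_{k+1}).
$$
Then $|\xi_{k+1}-\xi_k|\lesssim N_k$. For $t\in J_k$ put
$$
g(t,x)=e^{-ix\cdot\xi_k}u(t,x),\qquad u_k(t,x)=e^{it|\xi_k|^2}g(t,x+2t\xi_k).
$$
By Galilean invariance, $u_k$ solves the equation on $J_k$. At each time it differs from $g$ only by a translation and a constant phase.

With $x_k=x(t_k)-2t_k\xi_k$, the functions $N_k^{-n/2}u_k(t,x_k+\cdot/N_k)$, for $k\ge0$ and $t\in J_k$, form a precompact subset of $L^2$. This has three consequences for $t\in J_k$, uniformly in $k$.

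**(a)** $\Omega_r(g(t))\le\theta(rN_k)\le\theta(r)$, where $\theta$ is nondecreasing and $\theta(0+)=0$.

**(b)** For each $\eta>0$ there is $A$ such that $|u_k|^p\le AN_k^2\mathbf 1_{B(x_k,A/N_k)}+V_k$ with $\|V_k(t)\|_{n/2}\le\eta$.

**(c)** $m(\phi_r*g(t))\gtrsim N_k^3$ for all sufficiently small $r$. Indeed, by (a), (6) and precompactness, $\phi_r*g$ has a fixed amount of mass in a ball of radius $O(1/N_k)$. For any ball $B$ of radius $\ell$ we have $m(v)\gtrsim\ell^{-3}(\int_B|v|^2)^2$.

### The key estimate

**Lemma 4.** *Let $J=J_a\cup\dots\cup J_b$ and $\kappa=N_a+\dots+N_b$. For every $h\in\mathbb R^n$ and $t_*\in J$,*
$$
\|\delta_hg\|_{S(J)}\lesssim\|\delta_hg(t_*)\|_2+|h|\kappa .
$$

*Proof.* Let $Z$ be the left side. It is finite by Lemma 1, and we may assume $Z>0$.

Put $w=\tau_hu-e^{ih\cdot\xi_k}u$ on $J_k$, so that $|w|=|\delta_hg|$. On each $J_k$, $w$ is a difference of two solutions. At $t_{k+1}$ it jumps by $O(|h|N_k)$ in $L^2$, and each jump adds one free wave to Duhamel's formula. So Strichartz and (4) give
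$$
Z\lesssim\|w(t_*)\|_2+|h|\kappa+\Big(\sum_{k=a}^b\big\|(|u_k|^p+|\tau_hu_k|^p)\,\delta_hu_k\big\|_{X'(J_k)}^2\Big)^{1/2}.
$$
By (b) and Hölder's inequality, the last term is at most
$$
C\eta Z+C_\eta\Big(\sum_{k=a}^bN_k^2\sup_B\|\delta_hu_k\|_{L^2(J_k\times B)}^2\Big)^{1/2},
$$
where $B$ ranges over balls of radius $\ell=A/N_k$.

Split $\delta_hu_k$ at the frequency $\lambda=Z/|h|$ and apply (13) to each part.

- For the low part take $f=u_k$ and $\mu=(e^{ih\cdot\xi}-1)\mathbf 1_{|\xi|\le\lambda}$. The bracket in (13) is $O(1)$, so the bound is $O(\ell^{1/2}|h|\lambda^{1/2})$.
- For the high part take $f=\delta_hu_k$ and $\mu=\mathbf 1_{|\xi|>\lambda}$. By (4) the bracket is $O(Z)$, so the bound is $O(\ell^{1/2}\lambda^{-1/2}Z)$.

Both bounds equal $O((\ell|h|Z)^{1/2})$. Therefore
$$
Z\le C\big(\|w(t_*)\|_2+|h|\kappa+\eta Z\big)+C_\eta(|h|\kappa Z)^{1/2}.
$$
Fix $\eta$ small and use Young's inequality to absorb $Z$. ∎

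### Case 1: $\sum N_k<\infty$

Apply Lemma 4 with $t_*=t_b$ and let $b\to\infty$. Since $N_b\to0$, (a) gives $\|\delta_hg(t_b)\|_2\to0$. Hence
$$
\|\delta_hg(t_a)\|_2\lesssim|h|\sum_{k\ge a}N_k\qquad\text{for all }h .
$$
So $g(t_a)\in H^1$, and $\|\nabla g(t_a)\|_2\to0$ as $a\to\infty$.

Also, $\xi_k$ converges to some $\xi_\infty$. The solution $\tilde u(t,x)=e^{-ix\cdot\xi_\infty-it|\xi_\infty|^2}u(t,x+2t\xi_\infty)$ satisfies
$$
\|\nabla\tilde u(t_a)\|_2\le\|\nabla g(t_a)\|_2+|\xi_a-\xi_\infty|\,\|u(t_a)\|_2\to0 .
$$
Its conserved energy is therefore zero. So $u=0$, a contradiction.

### Case 2: $\sum N_k=\infty$

Fix $\varepsilon>0$. For large $b$, let $J=J_0\cup\dots\cup J_b$, $\kappa=N_0+\dots+N_b$ and $r=\varepsilon/\kappa$. Then $r\to0$ as $b\to\infty$. Lemma 4, (a) and (6) give
$$
\int_JD_r(g)^2dt\lesssim\theta(r)^2+\varepsilon^2,\qquad
|\mathcal A(\phi_r*g)|\lesssim\|\nabla\phi_r*g\|_2\lesssim\frac{\theta(r)}r. \tag{14}
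$$

We next bound the jump of $\mathcal A(\phi_r*g)$ at $t_{k+1}$. Let $f$ be the left limit of $g$ there, and let $\zeta=\xi_{k+1}-\xi_k$. Then $g(t_{k+1})=e^{-ix\cdot\zeta}f$, so
$$
\phi_r*g(t_{k+1})=e^{-ix\cdot\zeta}(v+z),\qquad v=\phi_r*f,\quad z=\psi*f,\quad \psi(y)=(e^{iy\cdot\zeta}-1)\phi_r(y).
$$
We have $\|\psi\|_1\lesssim rN_k$ and $\|\nabla\psi\|_1\lesssim N_k$. Moreover $\nabla\psi$ has integral zero and is supported in $B(0,r)$. So $\|z\|_2\lesssim rN_k$ and $\|\nabla z\|_2\lesssim N_k\theta(r)$.

Since $\mathcal A$ is invariant under modulation, the jump has size
$$
|\mathcal A(v+z)-\mathcal A(v)|\lesssim\|\nabla z\|_2+\|z\|_2\|\nabla v\|_2\lesssim N_k\theta(r). \tag{15}
$$

Now apply Lemma 3 to $u_k$, integrate over $J_k$, and sum over $k$. By (c), (14) and (15),
$$
\kappa\lesssim\int_Jm(\phi_r*g)\,dt\lesssim\frac{\theta(r)}r+\kappa\,\theta(r)+\frac{\theta(r)^2+\varepsilon^2}{r}.
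$$
Divide by $\kappa=\varepsilon/r$ and let $b\to\infty$. This gives $1\lesssim\varepsilon$ with a constant independent of $\varepsilon$, which is false for small $\varepsilon$.

Both cases are impossible, so Theorem 2 follows. ∎
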